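\documentclass[oneside,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate,hyperref}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Bary}{\operatorname{Bar}}
\title{A degree formula for circle patterns in spherical background geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ideal circle patterns with prescribed cone angles are well understood in Euclidean and hyperbolic background geometry. In the spherical case the potential is not convex, and the known convex theory prescribes total geodesic curvatures instead. We treat the cone angle problem itself, on closed surfaces of any genus. We assume a combinatorial condition, which holds on fine meshes satisfying Rivin's local inequalities, and exclude explicit resonances of the angles. We prove that the patterns form a compact set, and that their signed number depends only on the Euler characteristic and the cone angles: it is the Chen--Lin degree of the singular Liouville equation. If the Euler characteristic is non-positive and the angles at all cone points exceed $2\pi$, then a pattern exists whenever the Gauss--Bonnet formula allows it. These results include Thurston's circle packings. We also show that the area-normalized combinatorial Ricci flow converges for all initial data if and only if Troyanov's inequality holds.

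\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 52C26, 57M50, 58E05
\end{abstract}

\section{Introduction}
The Koebe--Andreev--Thurston theorem \cite{Th} produces circle patterns from combinatorial data. For ideal patterns in Euclidean or hyperbolic background geometry, Bobenko and Springborn \cite{BS} determined exactly which cone angles can be prescribed. Chow and Luo \cite{CL} introduced the combinatorial Ricci flow, which finds these patterns \cite{GHZ21}. Both approaches rest on a convex potential.

The spherical potential is not convex \cite{Sp,BHS}. Patterns on the round sphere \cite{Ri} can be reached by stereographic projection, but this is not available on a general cone surface. Nie \cite{Nie} recovered convexity by prescribing the total geodesic curvatures of the circles. Ge, Hua and Zhou \cite{GHZ} proved convergence of the corresponding flow; see also \cite{LHQS}. In that theory the cone angles at the centers cannot be chosen. For vertex scalings, a different notion of discrete conformality, cone angles have been prescribed on the sphere. Izmestiev, Prosanov and Wu \cite{IPW} treated angles below $2\pi$, and Liu and Xu \cite{LX} found a further range of small area in which the degree is $\pm1$.

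The smooth theory suggests what to expect. Troyanov \cite{Tr91} found spherical cone metrics in a given conformal class when the area is small. Bartolucci, De Marchis and Malchiodi \cite{BDM} proved existence for large area in positive genus. Chen and Lin \cite{ChL} computed the Leray--Schauder degree of the problem. In this paper we prove the counterparts of these three theorems for circle patterns. The proofs are finite dimensional and use none of the three.

\subsection{Spherical circle patterns on surfaces}
Let $\Sigma$ be a closed connected surface, and let $G=(V,E,F)$ be a closed 2-cell embedding of a loopless graph in $\Sigma$. Thus every face is a disk bounded by a cycle; cycles are always simple. Fix intersection angles $\Theta_e\in(0,\pi)$. We call $w_e=\pi-\Theta_e$ the \emph{weight} of the edge $e$.

As in \cite{Sp,BHS}, radii range over $(0,\pi)$. Given $r\in(0,\pi)^V$ and an edge $e$ with ends $i,j$, take the spherical triangle with sides $r_i,r_j$ and included angle $w_e$, and double it along its third side. This is the \emph{kite} of $e$. Gluing the kites according to $G$ gives a spherical cone metric on $\Sigma$. It carries an ideal circle pattern, with one circle for each vertex and one intersection point $v_f$ in each face $f$. The cone angle at $v_f$ is the total weight of $\partial f$, which does not depend on $r$. Let $\omega_i(r)$ be the cone angle at the vertex $i$. Given $\alpha\in(0,\infty)^V$, we want to solve
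\begin{equation}\label{problem}
\omega_i(r)=\alpha_i,\qquad\forall i\in V.
\end{equation}

The \emph{cone points} of the data $(G,\Theta,\alpha)$ are the vertices and the points $v_f$ whose prescribed angle is not $2\pi$. We write $\vartheta_p$ for the angle at a cone point $p$, and list these angles as $2\pi\theta_1,\dots,2\pi\theta_n$. By the Gauss--Bonnet formula, a solution of \eqref{problem} has area $4\pi\tau$, where
\[
\tau=\frac12\Big(\chi(\Sigma)+\sum_{j=1}^n(\theta_j-1)\Big).
\]

For $X\subseteq V$, let $G[X]$ be the induced subgraph and $E(X)$ the set of edges with an end in $X$. We call $X$ connected if $G[X]$ is. Let $X^*$ consist of $X$ and the vertices of all faces that contain a cone vertex belonging to $X$.

\begin{defn}\label{adm}
A \emph{small disk} is an open disk in $\Sigma$ containing at most one cone point. A set $X\subseteq V$ is \emph{local} if $G[X^*]$ lies in a small disk. The data are \emph{admissible} if the vertex set of every face is local, and
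\begin{equation}\label{ineq}
\sum_{i\in X}\alpha_i<2\sum_{e\in E(X)}\Theta_e
\end{equation}
for every nonempty $X\subseteq V$ whose complement is connected and not local.
\end{defn}

Hyperbolic patterns exist exactly when \eqref{ineq} holds for all nonempty $X$ \cite{BS}, and the same inequalities govern the total geodesic curvatures in \cite{Nie,GHZ}. For a spherical pattern, \eqref{ineq} fails at $X=V$. Admissibility keeps the inequalities whose complement is topologically essential. It follows from Rivin's local condition and an explicit fineness bound; see Proposition \ref{fine}.

\subsection{The prescribed cone angle problem}
Our standing assumption is
\begin{equation}\label{standing}
n>\chi(\Sigma),\qquad \tau>0,\qquad
\tau\notin\Big\{k+\sum_{j\in I}\theta_j:\ k\in\mathbb Z_{\ge0},\ I\subseteq\{1,\dots,n\}\Big\}.
\end{equation}
The last condition is the non-bubbling condition of the smooth theory \cite{BDM,ChL,MP}. Expand
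\begin{equation}\label{series}
P(x)=(1-x)^{\chi(\Sigma)-n}\prod_{j=1}^n(1-x^{\theta_j})=\sum_{t\ge0}\beta_tx^t
\end{equation}
as a series with real exponents. If the solution set of \eqref{problem} is compact, its \emph{signed number} is $\mathfrak d=(-1)^{|V|-1}\deg(\omega,\alpha)$, where $\deg$ is the Brouwer degree. The main result is the following.

\begin{thm}\label{main}
Let $(G,\Theta,\alpha)$ be admissible and satisfy \eqref{standing}. Then the solutions of \eqref{problem} form a compact set, and
\[
\mathfrak d=\sum_{t<\tau}\beta_t .
\]
In particular, a circle pattern with the prescribed cone angles exists if this sum is nonzero. For almost every $\alpha'$ near $\alpha$ there are at least $|\mathfrak d|$ patterns.
\end{thm}

The right-hand side is the degree found in \cite{ChL}. It involves neither the graph nor the intersection angles, except through the cone angles. When all $\theta_j>1$ and $\chi(\Sigma)\le0$, we obtain existence whatever the value of the sum.

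\begin{thm}\label{exist}
Let $(G,\Theta,\alpha)$ be admissible and satisfy \eqref{standing}. If $\chi(\Sigma)\le0$ and $\theta_j>1$ for all $j$, then \eqref{problem} has a solution.
\end{thm}

Next consider the combinatorial Ricci flow of \cite{CL} with prescribed cone angles and normalized area,
\begin{equation}\label{flow}
\frac{\mathrm dr_i}{\mathrm dt}=\big(\omega_i-\alpha_i+c(t)\big)\sin r_i .
\end{equation}
Here the initial area is $4\pi\tau$, and $c(t)$ is chosen to preserve it.

\begin{thm}\label{flowthm}
Let $(G,\Theta,\alpha)$ be admissible and satisfy \eqref{standing}. The flow \eqref{flow} exists for all time, and the following are equivalent:
\begin{enumerate}[i.]
\item It converges to a solution of \eqref{problem} for all initial data.
\item $\tau<\min\{1,\theta_1,\dots,\theta_n\}$.
\end{enumerate}
\end{thm}

Thurston's tangency packings are a special case. Given a simplicial triangulation $\mathcal T$ of $\Sigma$, let $G$ be the incidence graph of its vertices and triangles. Put $\Theta\equiv\pi/2$, and put $\alpha=2\pi$ on the triangles. The three kites at a triangle $ijk$ then fit together into a geodesic triangle, not necessarily convex, with sides $r_i+r_j$, $r_j+r_k$, $r_k+r_i$. So the solutions of \eqref{problem} are spherical circle packing metrics on $\mathcal T$, together with their dual circles.

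\begin{cor}\label{packing}
Prescribe angles $\alpha_i$ at the vertices of $\mathcal T$ satisfying \eqref{standing}, and put $R=3+\sum_j\max\{\theta_j-1,0\}$. Suppose that
\begin{enumerate}[i.]
\item every cycle of $\mathcal T$ bounding a small disk that contains a cone point $p$ has more than $\alpha_p/\pi$ edges;
\item every combinatorial ball of radius $R$ spans a subcomplex lying in a small disk.
\end{enumerate}
Then the conclusions of Theorems \ref{main} and \ref{exist} hold for the spherical circle packing metrics on $\mathcal T$, the latter when $\chi(\Sigma)\le0$ and all $\theta_j>1$.
\end{cor}

Condition i is of the type used for branched packings by Bowers \cite{Bo}. We do not treat the resonant values of $\tau$, and we do not claim that admissibility is necessary for existence.

The proof has three steps. First we express the degree as the Euler characteristic of a space of area distributions that overload some set of vertices. Letting the total area vary turns this number into a generating function $g$. Second, we show that $\log g$ is a sum of contributions of local sets. Third, we compute $g$ for a disk. For this we close the disk up to a sphere with two unequal cone angles, on which there is no spherical metric. The second step is a cluster expansion, as in \cite{KP}. The first resembles the description of toric cohomology by differences of polytopes \cite{ABKW}. The use of barycenter spaces for Theorem \ref{exist} comes from \cite{DM,BDM}.

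Section \ref{sec2} contains the variational principle and the blow-up analysis. Section \ref{sec3} introduces the generating function, and Section \ref{sec4} computes it for disks. The three theorems are proved in Section \ref{sec5}. The appendix contains the kite formulas and the criteria for admissibility.

\section{Variational principle}\label{sec2}
A \emph{weighted graph} is a finite loopless graph with weights $w_e=\pi-\Theta_e\in(0,\pi)$ and angles $\alpha_i>0$. The kites and the map $\omega$ make sense for it without any surface. For $X\subseteq V$, let $E[X]$ be the set of edges with both ends in $X$, and $\partial X$ the set of edges with exactly one end in $X$. We abbreviate sums by $\alpha(X)$, $w(E)$ and so on. Put $Q=\prod_e[0,4w_e]$. For $a\in Q$ put $|a|=a(E)$ and
\[
m(X)=\alpha(X)-2\Theta(E[X]),\qquad \mu_a(X)=a(E[X])+\tfrac12a(\partial X).
\]
The function $m$ is submodular, that is, $m(X\cup X')+m(X\cap X')\le m(X)+m(X')$. The function $\mu_a$ is additive. An edge is \emph{full} if $a_e=4w_e$.

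\subsection{The potential and its degree}
Let $u_i=\ln\tan(r_i/2)$ and $h_\vartheta(s)=\arctan\big(\tan\frac\vartheta2\tanh\frac s2\big)$. The function $h_\vartheta$ is odd and increases from $-\vartheta/2$ to $\vartheta/2$. The following formulas are proved in the appendix.

\begin{lem}\label{kite}
The kite of an edge $e$ with ends $i,j$ has area $a_e$, and angle $a_e/2+\varphi_{e,i}$ at $i$, where
\[
a_e=2w_e+4h_{w_e}(u_i+u_j),\qquad \varphi_{e,i}=\Theta_e+2h_{\Theta_e}(u_j-u_i).
\]
In particular $0<a_e<4w_e$, $\varphi_{e,i}>0$ and $\varphi_{e,i}+\varphi_{e,j}=2\Theta_e$.
\end{lem}

Summing over $X$ gives
\begin{equation}\label{sum}
\omega(X)-2\Theta(E[X])=\mu_a(X)+\sum_{e\in\partial X}\varphi_{e,i(e)},
\end{equation}
where $i(e)$ is the end of $e$ in $X$. So a solution of $\omega=\alpha$ has area $m(V)$. With $H_\vartheta(s)=2\int_0^sh_\vartheta$, the spherical potential of \cite{Sp} is, up to normalization,
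\[
\Phi(u)=\sum_i\alpha_iu_i+\sum_{e=ij}\big[H_{\Theta_e}(u_i-u_j)-H_{w_e}(u_i+u_j)-\pi(u_i+u_j)\big].
\]
By Lemma \ref{kite}, $\nabla\Phi=\alpha-\omega$.

We call a weighted graph \emph{stable} if $|\nabla\Phi|$ is bounded away from zero outside a compact set. Then $\mathfrak d=-\deg\nabla\Phi$ is defined. Since $\nabla\Phi$ depends continuously on $(w,\alpha)$, uniformly in $u$, stability is an open condition and $\mathfrak d$ is locally constant. Put
\[
W^0=\{a\in Q:\ |a|<m(V),\ \mu_a(X)>m(X)\text{ for some }X\subseteq V\}.
\]
Acyclic spaces are understood to be nonempty.

\begin{prop}\label{degree}
If the graph is stable and $0<m(V)<4w(E)$, then $\mathfrak d=1-\chi(W^0)$. If moreover $\omega=\alpha$ has no solution, then $W^0$ is acyclic.
\end{prop}
\begin{proof}
Put $\langle a,u\rangle=\frac12\sum_{e=ij}a_e(u_i+u_j)$, and consider the convex function
\[
\hat m(u)=\sum_i\alpha_iu_i-2\sum_{e=ij}\Theta_e\min\{u_i,u_j\}.
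\]
Since $H_\vartheta(s)-\vartheta|s|$ is bounded, $\Phi$ differs by a bounded function from
\begin{equation}\label{phiinf}
\Phi_\infty(u)=\hat m(u)-\max_{a\in Q}\langle a,u\rangle .
\end{equation}
Let $\Omega=\{\Phi_\infty<0\}$. By stability, the inclusions among the sets $\{\Phi<-R\}$ are homotopy equivalences for large $R$. By homogeneity, the same holds for the sets $\{\Phi_\infty<-R\}$ and $\Omega$. The two families are interleaved, so they have the same homology. Morse theory (see e.g.\ \cite{Ch}) now gives $\deg\nabla\Phi=1-\chi(\Omega)$, and shows that $\Omega$ is acyclic if $\Phi$ has no critical point.

The open set $\{(u,a)\in\R^V\times Q:\langle a,u\rangle>\hat m(u)\}$ has convex fibers over both factors. Hence it is homotopy equivalent to both of its projections, one of which is $\Omega$. Every $u$ can be written as $t\mathbf 1+\sum_lt_l\mathbf 1_{X_l}$ with $t\in\R$, $t_l\ge0$ and nested sets $X_l$. Then
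\begin{equation}\label{lovasz}
\hat m(u)-\langle a,u\rangle=t\big(m(V)-|a|\big)+\sum_lt_l\big(m(X_l)-\mu_a(X_l)\big).
\end{equation}
So the other projection is $U_-\cup U_+$, where
\[
U_-=\{a:|a|<m(V)\},\qquad U_+=\{a:\mu_a(X)>m(X)\text{ for some }X\}.
\]
The set $U_-$ is convex and contains $0$. The set $U_+$ contains the point $(4w_e)_e$ and is star-shaped about it. Their intersection is $W^0$. Thus $\tilde H_k(\Omega)\cong\tilde H_{k-1}(W^0)$ for all $k$, which proves both claims.
\end{proof}

\subsection{Degenerate limits}
If the graph is not stable, there is an unbounded sequence of points $u$ along which $\omega\to\alpha$. We pass to a subsequence along which all $a_e$ and $\varphi_{e,i}$ converge, and all $u_i$ converge in $[-\infty,\infty]$. We call this a \emph{degenerate limit}, and keep the symbols $a_e,\varphi_{e,i}$ for the limiting values. Write $V=A\sqcup Z\sqcup B$ according as $u_i$ tends to $+\infty$, to a finite number, or to $-\infty$. Then $Z\ne V$.

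By Lemma \ref{kite}, edges from $A$ to $A\cup Z$ are full, and edges from $B$ to $B\cup Z$ have $a_e=0$. If $e$ joins two different classes, then $\varphi_{e,i}=0$ at the end $i$ with the larger limit. The \emph{area} of a set $X$ is $a(E(X))$. The areas of the components of $A\cup Z$ add up to $m(V)$. For $j\in Z$, let $s_j$ be the number of edges from $j$ to $A$.

\begin{lem}\label{limit}
A degenerate limit has the following properties.
\begin{enumerate}[(a)]
\item Every component $X$ of $A$ or of $A\cup Z$ satisfies $m(X)=\mu_a(X)$. A component $T$ of $A$ has area $2\alpha(T)-4\pi|E[T]|$.
\item The kites of $E[Z]$ converge to genuine kites, whose angles at $j\in Z$ sum to $\alpha_j-2\pi s_j$. If $\alpha_j=2\pi$ and $s_j>0$, then $j$ has exactly one edge to $A\cup Z$.
\item $m(V)=2\alpha(A)-4\pi|E[A]|+m(Z)-2\pi\sum_{j\in Z}s_j$.
\item No cycle consists of vertices of $A$ with angle $2\pi$. Consider a path with ends in $A\cup Z$, possibly equal. If all its interior vertices lie in $A$ and have angle $2\pi$, then its weight is at most $\pi$.
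\end{enumerate}
\end{lem}
\begin{proof}
The first claim in (a) is the limit of \eqref{sum}. The second follows from $a(E(T))=2\mu_a(T)-4w(E[T])$. At $j\in Z$, an edge to $A$ has angle $2w_e+2\Theta_e=2\pi$, and an edge to $B$ has angle $0$. This gives (b), and (c) follows by adding areas.

A full edge has angle at least $2w_e$ at each end, and its two angles sum to $2\pi+2w_e$. This rules out the cycle in (d). For a path of weight $\ell$ with $k\ge1$ interior vertices it gives $2\pi k\ge2\pi(k-1)+2\ell$. A single edge has weight less than $\pi$.
\end{proof}

Now let $G$ be a connected weighted graph embedded in a closed surface, with faces that are open disks. A \emph{region} of a connected subgraph is a component $Y$ of its complement. Let $\ell(Y)$ be the total weight of the boundary walks of $Y$, and put
\[
\sigma(Y)=2\Theta(\text{edges in }Y)-\alpha(\text{vertices in }Y).
\]
The angles of the faces in $Y$ sum to $2w(\text{edges in }Y)+\ell(Y)$. So Euler's formula gives
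\begin{equation}\label{sigma}
\sigma(Y)=\ell(Y)-2\pi\chi(Y)-\sum_{p\in Y}(\vartheta_p-2\pi).
\end{equation}
For a small disk, $\sigma(Y)\ge0$ means that $\ell(Y)$ is at least the angle of the cone point in $Y$, or at least $2\pi$ if there is none. For connected $X$,
\begin{equation}\label{msigma}
m(X)=m(V)+\sum_{Y\text{ region of }G[X]}\sigma(Y).
\end{equation}

In the next lemma and its corollary, the degenerate limit belongs either to $G$, or to a larger graph obtained by adding one vertex which lies in $B$.

\begin{lem}\label{bubble}
Mark some vertices of $G$, including all cone vertices. Let $C$ be a component of $A\cup Z$. Suppose that in $G[C]$ every cycle through a marked vertex, and every path between two marked vertices, has weight greater than $\pi$. Then one of the following holds.
\begin{enumerate}[(I)]
\item $G[C]$ is a tree with at most one marked vertex. The area of $C$ is $2\alpha_p$ if it contains a marked vertex $p$, and $4\pi$ otherwise.
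\item $C$ contains exactly one component $Z_0$ of $Z$ that has edges. All marked vertices of $C$ lie in $Z_0$, and $s_j=0$ at the unmarked vertices of $Z_0$. The area of $C$ is $a(E[Z_0])+4\pi\sum_{j\in Z_0}s_j$. Every region $Y$ of $G[Z_0]$ has $\sigma(Y)\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\Gamma$ be the subgraph formed by $A\cap C$ and the edges of $G[C]$ meeting $A$. By Lemma \ref{limit}(b), an unmarked vertex of $Z$ in $\Gamma$ is a leaf of $G[C]$. By Lemma \ref{limit}(d) and the hypothesis, each component of $\Gamma$ is therefore a tree with at most one marked vertex. By Lemma \ref{limit}(a), an unmarked component of $A$ in $C$ has area $4\pi$, and one with a marked vertex $p$ has area $2\alpha_p$.

Suppose no edge of $G[C]$ has both ends in $Z$. Then $G[C]=\Gamma$. If it has a marked vertex $p\in Z$, then $\alpha_p=2\pi s_p$ and $A\cap C$ has $s_p$ components. Otherwise $A\cap C$ is connected. This gives (I).

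In the remaining case, a component of $Z$ with edges meets $\Gamma$ only in marked vertices. Since $C$ is connected, there is only one such component $Z_0$, and each component of $\Gamma$ is attached to it at one vertex. So every component of $A\cap C$ is an unmarked tree joined to $Z_0$ by exactly one edge. This gives the formula for the area.

Let $X$ be the set of vertices in a region $Y$ of $G[Z_0]$, and apply \eqref{sum} to $X$. An edge $e$ from $i\in X$ to $Z_0$ has $\varphi_{e,i}=2\Theta_e$ if $i\in B$. If $i\in A$, its tree $T\subseteq X$ satisfies $\mu_a(T)=m(T)\ge2\pi>2\Theta_e$, and different edges give different trees. Hence $\alpha(X)\ge2\Theta(\text{edges in }Y)$.
\end{proof}

In case (II) the kites of $Z_0$ glue to a closed spherical cone surface $\Sigma_0$ of area $a(E[Z_0])$. Each boundary walk of $G[Z_0]$ gives a point of $\Sigma_0$ whose angle is the weight of the walk. If $G[Z_0]$ lies in a disk, then $\Sigma_0$ is a sphere. We use the following classical result.

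\begin{thm}[Troyanov \cite{Tr89}]\label{football}
If a spherical cone metric on $S^2$ is smooth outside two points, then the angles at these two points are equal. The area is twice this angle.
\end{thm}

\begin{cor}\label{quant}
Let $C$ be a component of $A\cup Z$ such that $G[C]$ lies in a small disk. Suppose that $\sigma\ge0$ for all bounded regions of connected subgraphs of $G[C]$, where bounded refers to this disk. Then the area of $C$ is $4\pi$ or $2\vartheta_p$. In the second case $p$ is a cone point that belongs to $C$ or lies in such a region with $\sigma=0$.
\end{cor}
\begin{proof}
Mark the cone vertices. A cycle of $G[C]$ through a cone vertex bounds a disk without cone points, so it has weight at least $2\pi$. Thus Lemma \ref{bubble} applies, and case (I) is immediate. In case (II), all bounded regions of $G[Z_0]$ have $\sigma=0$. So $\Sigma_0$ is smooth except at the point given by the outer boundary and at most one other point. The latter has angle $\vartheta_p-2\pi s_p$, where $s_p=0$ if $p\notin Z_0$. Apply Theorem \ref{football}.
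\end{proof}

\section{A generating function}\label{sec3}
We now let the total area vary. Consider $y=(a,b)\in Q\times[0,\infty)^V$, of \emph{mass} $|y|=|a|+b(V)$, and put
\[
\delta_y(X)=\mu_a(X)+\tfrac12b(X)-m(X).
\]
The function $\delta_y$ is supermodular, and it is additive over the components of $X$. We say that $y$ \emph{overloads} $X$ if $\delta_y(X)>0$. If $\alpha_j\le2\pi$, and a full edge $e$ joins $j\notin X$ to $X$, then
\begin{equation}\label{grow}
\delta_y(X\cup\{j\})-\delta_y(X)\ge2w_e+2\Theta_e-\alpha_j\ge0 .
\end{equation}

For $\rho>0$, let $W_\rho$ be the set of $y$ of mass less than $\rho$ that overload some set. For a family $\cF$ of nonempty subsets of $V$, put
\[
\cost(\cF)=\min\{|y|:\delta_y(X)\ge0\text{ for all }X\in\cF\}.
\]
Define
\[
g(x)=\sum_\cF(-1)^{|\cF|}x^{\cost(\cF)/4\pi},\qquad d(\rho)=\sum_{\cost(\cF)<\rho}(-1)^{|\cF|}.
\]
Some $y$ of mass less than $\rho$ overloads all members of $\cF$ if and only if $\cost(\cF)<\rho$. So the nerve theorem for open convex sets gives
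\begin{equation}\label{nerve}
d(\rho)=1-\chi(W_\rho).
\end{equation}
The step function $d$ is left continuous and determines $g$.

These definitions also make sense when some weights vanish, and each cost is continuous in $w\in[0,\pi)^E$. Indeed, a small change of $w$ is compensated by truncating $a$ and slightly increasing $b$.

For $U\subseteq V$, we write $g_U$ and $d_U$ for the functions of the weighted graph induced on $U$. Mass on an edge leaving $U$ has the same effect on subsets of $U$ as mass in $b$. Hence $g_U$ is the part of the sum defining $g$ that comes from families of subsets of $U$.

\begin{lem}\label{flood}
Let the graph be connected, with $0<m(V)\le4w(E)$. Let $V_0$ be a set of pairwise non-adjacent vertices containing all vertices of angle greater than $2\pi$. Suppose that $V\setminus V_0$ is nonempty and connected. Then $W^0$ is a deformation retract of $W_{m(V)}$.
\end{lem}
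\begin{proof}
Let $e$ be an edge with ends $i,j$. We use two moves. The first transfers mass from $b_i$ to $a_e$ until $b_i=0$ or $e$ is full. It decreases no $\delta_y(X)$. The second is allowed when $j\notin V_0$: make the first move, and then transfer the rest of $b_i$ to $b_j$. If anything is left to transfer, then $e$ is full. By \eqref{grow}, some overloaded set then contains $j$ or omits $i$, and this set stays overloaded. So both moves are deformations of $W_{m(V)}$ that preserve the mass and fix $W^0=\{b=0\}$.

Use the second move to collect all of $b$ at one vertex outside $V_0$. Then carry it along a walk through all of $V\setminus V_0$, making the first move on every edge at every vertex visited. If $b\neq0$ at the end, all edges are full and $|y|>4w(E)$. This is impossible.
\end{proof}

For any $\rho$, the number $d(\rho)$ is itself a degree. Choose an integer $N$ with $\pi N>\max\{\rho,\max_i\alpha_i\}$. Form a graph $G^o$ by joining a new vertex $o$ to every vertex by $N$ edges of weight $\pi/2$. Put $\alpha_o=\rho-m(V)+\pi N|V|>0$, so that $m(V\cup\{o\})=\rho$.

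\begin{lem}\label{extend}
Every degenerate limit of $G^o$ has $o\in B$. If $G^o$ is stable, its signed number of solutions is $d(\rho)$. Hence $d(\rho)$ is constant along any path of data $(w,\alpha)$ on which $G^o$ stays stable.
\end{lem}
\begin{proof}
Suppose $o\notin B$. A vertex $i\in B$ would have angle at least $\pi N>\alpha_i$, so $B=\emptyset$. If $A\ne\emptyset$, then some $N$ parallel edges at $o$ are full, with area $2\pi N>\rho$. So all vertices lie in $Z$, a contradiction.

Let $X\subseteq V$, and let $X'$ be its complement in $V\cup\{o\}$. In $G^o$ we have $m(X')\ge\rho+\pi N|X|-\alpha(X)\ge\rho$. So sets containing $o$ play no role in the space $W^0$ of $G^o$. Summing $a$ over the edges from $i$ to $o$ gives a variable $b_i$, whose upper bound $2\pi N$ exceeds $\rho$. Thus this space and $W_\rho$ have convex covers with the same nerve. Apply Proposition \ref{degree} and \eqref{nerve}.
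\end{proof}

We turn to locality. If $m(X)>0$ for all nonempty $X$, then $g_U$ has constant term $1$, and $\log g_U$ is a formal series with real exponents. A congruence modulo $x^t$ means that the terms with exponent less than $t$ agree.

\begin{lem}\label{cluster}
Suppose that $m(X)>0$ for all nonempty $X$. Define $\psi$ by
\[
\log g_U=\sum_{X\subseteq U}\psi(X),\qquad\forall U\subseteq V.
\]
Then $\psi(X)=0$ unless $X$ is connected, and every exponent in $\psi(X)$ is at least $m(X)/4\pi$.
\end{lem}
\begin{proof}
Suppose no edge joins the disjoint sets $U_1$ and $U_2$. An overloaded subset of $U_1\cup U_2$ has an overloaded component. So the nerve in \eqref{nerve} may be formed using only subsets of $U_1$ and subsets of $U_2$. Costs then add, which gives $g_{U_1\cup U_2}=g_{U_1}g_{U_2}$. By M\"obius inversion, $\psi$ vanishes on disconnected sets.

Let $\gamma(X)$ be the part of the sum defining $g$ that comes from families with union $X$. We claim that its exponents are at least $m(X)/4\pi$. Fix $y$, and call a nonempty set $X'$ \emph{active} if $\delta_y(X')\ge0$. M\"obius inversion gives
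\begin{equation}\label{ie}
\sum_{\substack{\bigcup\cF=X\\ \text{all members active}}}(-1)^{|\cF|}
=\sum_{\substack{U\subseteq X\\ U\text{ contains no active set}}}(-1)^{|X\setminus U|}.
\end{equation}
If some $i\in X$ lies in no minimal active subset of $X$, then adding or removing $i$ cancels the terms on the right in pairs. Otherwise $X$ is a union of minimal active sets. If $U$ is active and $X'\not\subseteq U$ is minimal active, then $\delta_y(U\cap X')\le0$, so $U\cup X'$ is active by supermodularity. Hence $X$ is active, and $|y|\ge m(X)$.

Thus \eqref{ie} vanishes on $\{|y|\le\rho\}$ whenever $\rho<m(X)$. This is a linear relation among indicator functions of compact convex polytopes, so it also holds among their Euler characteristics. It says that the coefficients of $\gamma(X)$ with exponent at most $\rho/4\pi$ sum to zero. The claim follows.

Finally, $g_U=1+\sum_{\emptyset\ne X\subseteq U}\gamma(X)$. Expanding the logarithm shows that $\psi(X)$ is a combination of products $\gamma(X_1)\cdots\gamma(X_s)$ with $\bigcup X_l=X$. Since $m$ is submodular and nonnegative, $\sum m(X_l)\ge m(X)$.
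\end{proof}

\begin{lem}\label{invert}
In the setting of Lemma \ref{cluster}, let $\lambda(U)=\sum_{X\subseteq U}\psi'(X)$ be another series-valued function, and let $\mathcal D$ be a family of subsets of $V$. Suppose that, modulo $x^t$,
\begin{enumerate}[(a)]
\item every $X$ with $\psi(X)\not\equiv\psi'(X)$ has a smallest superset $\hat X$ in $\mathcal D$;
\item $\log g_D\equiv\lambda(D)$ for all $D\in\mathcal D$.
\end{enumerate}
Then $\log g_V\equiv\lambda(V)$ modulo $x^t$.
\end{lem}
\begin{proof}
Let $\Psi(D)$ be the sum of $\psi(X)-\psi'(X)$ over the sets $X$ in (a) with $\hat X=D$. By (b), $\sum_{D'\subseteq D}\Psi(D')\equiv0$ for each $D\in\mathcal D$. By induction every $\Psi(D)\equiv0$. Now sum over $\mathcal D$.
\end{proof}

\section{The generating function of a disk}\label{sec4}
A \emph{weighted disk} is a connected weighted graph $D$ in the plane with the following properties.
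\begin{enumerate}
\item Its bounded faces are bounded by cycles. Bridges and cut vertices are allowed.
\item There is at most one cone point among its vertices and bounded faces. If it is a vertex, it is not on the outer boundary.
\item $\sigma(Y)\ge0$ for every bounded region $Y$ of every connected subgraph.
\end{enumerate}
Let $2\pi\theta$ be the angle at the cone point, with $\theta=1$ if there is none. We regard $D$ as a graph in $S^2$ when convenient. This section proves the following.

\begin{thm}\label{disk}
Every weighted disk has $g_D(x)=1-x^\theta$.
\end{thm}

We need three lemmas.

\begin{lem}\label{lower}
Let $X$ be a nonempty connected set of vertices of a weighted disk. Then $m(X)>0$. If the cone point lies in a bounded region of $D[X]$, then $m(X)\ge4\pi\theta$. If $\delta_y(X)\ge0$, then
\[
a(E(X))+b(X)\ge4\pi\min\{1,\theta\}.
\]
\end{lem}
\begin{proof}
Let $\vartheta=2\pi\theta$ if $D[X]$ contains or encloses the cone point, and $\vartheta=2\pi$ otherwise. Let $\ell$ be the weight of the outer boundary walk of $D[X]$. Euler's formula and \eqref{sigma} give
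\[
m(X)=\vartheta+\ell+\sum_{Y\text{ bounded}}\sigma(Y)\ge\vartheta+\ell .
\]
A cycle has weight at least $2\pi\theta$ if it encloses the cone point, and at least $2\pi$ otherwise. This proves the first two claims, and the third if $D[X]$ contains a cycle. For a tree,
\[
a(E(X))+b(X)\ge2m(X)-4w(E[X])=2\alpha(X)-4\pi|E[X]|=2\vartheta.\qedhere
\]
\end{proof}

\begin{lem}\label{contract}
The function $g_D$ does not change if a bridge is contracted. Nor does it change if an outer edge is subdivided, by vertices of angle $2\pi$, into edges of the same total weight.
\end{lem}
\begin{proof}
Start from the graph with more edges. Shrink the weight of the bridge to zero, or move all the weight of the subdivided edge to one piece. This gives weighted disks $D_t$, $0<t\le1$, with the same $\theta$. By Lemma \ref{extend} and Corollary \ref{quant}, $D_t^o$ is stable unless $\rho\in4\pi(\mathbb Z_{\ge0}+\theta\,\mathbb Z_{\ge0})$. So $g_{D_t}$ does not depend on $t$. By continuity of the costs it equals $g_{D_0}$.

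An edge of weight zero is always full, and here both of its ends have angle $2\pi$. By \eqref{grow}, only sets containing both ends or neither are needed in \eqref{nerve}. On these sets $\delta_y$ is the function of the contracted graph, in which the merged vertex has angle $2\pi$.
\end{proof}

\begin{lem}\label{remove}
Let $G$ be a connected weighted graph in $S^2$. Let $z$ be a vertex, let $q$ be another vertex or a point $v_f$, and suppose there is no cone point besides $z$ and $q$. Assume:
\begin{enumerate}[(i)]
\item all cycles through $z$ or $q$, and all paths from $z$ to $q$, have weight greater than $\pi$;
\item $\ell(Y)\ge2\pi$ for every region $Y\not\ni q$ of a connected subgraph containing $z$.
\end{enumerate}
Then every degenerate limit of $G$ or $G^o$ with $z\notin B$ has total area at least $2\alpha_z$. Moreover,
\[
d_G(\rho)=d_{G-z}(\rho)\qquad\text{for }\rho\le2\alpha_z .
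\]
\end{lem}
\begin{proof}
Mark $z$, and also $q$ if it is a vertex. Apply Lemma \ref{bubble} to the component $C$ containing $z$. In case (I) its area is $2\alpha_z$. In case (II), the regions of $G[Z_0]$ not containing $q$ have $\ell\le2\pi$ by \eqref{sigma}, and hence $\ell=2\pi$ by (ii). So $\Sigma_0$ is smooth outside $z$ and one other point. By Theorem \ref{football} its area is $2(\alpha_z-2\pi s_z)$. Hence $C$ has area at least $2\alpha_z$.

By Lemma \ref{limit}(c), the total area of a degenerate limit with $z\in B$ lies in a finite set that does not depend on $\alpha_z$. Take $\rho<2\alpha_z$ outside this set, and increase $\alpha_z$. The hypotheses are unaffected, so $G^o$ stays stable and $d_G(\rho)$ is constant. Eventually $m(X)>\rho$ for all $X\ni z$, and then $d_G(\rho)=d_{G-z}(\rho)$. The remaining values of $\rho$ follow by left continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disk}]
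\emph{Step 1: $d_D(\rho)=0$ for $\rho>4\pi\theta$.}
By Lemma \ref{contract} we may assume that $D$ has no bridge. A single vertex has $g=1-x$. So assume that $D$ has a bounded face. Every outer edge then appears exactly once on the outer boundary walk.

Fix $\rho_0$ and a large integer $M$. Subdivide each outer edge $e$ into $2M$ edges of weight $\varepsilon_e=w_e/2M$, and call the result $D'$. Number the points along $e$ from $0$ to $2M$. Join the odd ones to a new vertex $z$ in the outer face by \emph{spokes} of weight $\pi-\varepsilon_e$. This gives a graph $S\subset S^2$. Each new face is a quadrilateral of weight
\[
(\pi-\varepsilon_e)+\varepsilon_e+\varepsilon_{e'}+(\pi-\varepsilon_{e'})=2\pi .
\]
We take $M$ so large that $4w(E(S))>\rho_0$. For $4\pi\theta<\rho<\rho_0$, put $\alpha_z=\rho-2\pi\theta$. Then $m(V(S))=\rho<2\alpha_z$. Let $q$ be the cone point of $D$, or the point $v_f$ of any bounded face if there is none.

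We check the hypotheses of Lemma \ref{remove}. Every vertex of $D'$ other than the odd points is at weighted distance at least $\pi$ from $z$. The distance is greater than $\pi$ for interior vertices. Cycles in $D'$ through $q$ have weight at least $2\pi$. This gives (i).

For (ii), let $Y\not\ni q$ be a region of a connected subgraph containing $z$. If $z\notin\partial Y$, then $Y$ is a bounded region of a connected subgraph of $D'$, and $\ell(Y)\ge2\pi$. If $\partial Y$ contains $z$ and an edge of $D'$, then its boundary walk goes to distance $\pi$ from $z$ and returns. Again $\ell(Y)\ge2\pi$. Otherwise $\partial Y$ is a star of spokes and $Y$ is its whole complement, which contradicts $q\notin Y$.

By Lemma \ref{remove}, a degenerate limit of $S$ must have $z\in B$. By Lemma \ref{limit}(c), this happens for only finitely many $\rho$. For all other $\rho$ the graph $S$ is stable. The equation $\omega=\alpha$ on $S$ has no solution, by Theorem \ref{football}, since $\alpha_z\ne2\pi\theta$. So $\chi(W^0)=1$ by Proposition \ref{degree}.

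Lemma \ref{flood} applies with $V_0$ consisting of $z$, and of $q$ if it is a vertex. Indeed $D'-q$ is connected, because the faces around $q$ are bounded by cycles. Thus $d_S(\rho)=0$. Lemmas \ref{remove} and \ref{contract} now give $d_D(\rho)=d_{D'}(\rho)=0$. The exceptional values follow by left continuity, and $\rho_0$ was arbitrary.

\emph{Step 2: $\theta\le1$.} By Lemma \ref{lower}, $W_\rho=\emptyset$ for $\rho\le4\pi\theta$. With Step 1 this proves the theorem for $\theta\le1$.

\emph{Step 3: $\theta>1$.} It remains to show that $g_D\equiv1$ modulo $x^\theta$. Let $p$ be the cone point, and let $V'$ be the set of vertices other than $p$. If $p$ is a vertex, apply Lemma \ref{remove} with $z=p$ and $q$ in the outer face. It gives $g_D\equiv g_{V'}$ modulo $x^\theta$. If $p$ is not a vertex, then $g_D=g_{V'}$.

Consider the vertices, edges and bounded faces of $D$ whose closure does not contain $p$. For $U\subseteq V'$, let $\chi(U)$ be the alternating count of those cells all of whose vertices lie in $U$. Put $\lambda(U)=\chi(U)\log(1-x)$. Let $\mathcal D$ consist of the connected subsets of $V'$ that do not enclose $p$ and whose bounded regions are faces of $D$. These are weighted disks without a cone point, and they have $\chi=1$. By Step 2, they satisfy $\log g=\lambda$.

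Suppose that $X$ is connected and $m(X)<4\pi\theta$. By Lemma \ref{lower} it does not enclose $p$. Adding the vertices in its bounded regions gives its smallest superset in $\mathcal D$. This applies to all $X$ with $\psi(X)\not\equiv0$, by Lemma \ref{cluster}. It also applies to the vertex set of each cell counted by $\chi$, since such a set has $m\le4\pi$. Lemma \ref{invert} yields $\log g_{V'}\equiv\chi(V')\log(1-x)$ modulo $x^\theta$. The cells left out of the count form an open disk, so $\chi(V')=1-1=0$.
\end{proof}

\section{The proof of the main theorems}\label{sec5}
In this section the data are admissible and satisfy \eqref{standing}. We have $m(V)=4\pi\tau$. Since $m(V\setminus X)-m(V)=2\Theta(E(X))-\alpha(X)$, condition \eqref{ineq} says:
\begin{equation}\label{local}
\text{every connected }X\neq V\text{ with }m(X)\le4\pi\tau\text{ is local.}
\end{equation}

A closed surface covered by two open disks is a sphere. As $n>\chi(\Sigma)$, the surface $\Sigma$ is not covered by two small disks. Therefore, if a connected subgraph lies in a small disk $\Delta$, its region containing $\Sigma\setminus\Delta$ is not a small disk. We call this the \emph{outer} region. The other regions, the \emph{holes}, are small disks inside $\Delta$. These notions do not depend on $\Delta$. We call a connected local set $D$ \emph{filled} if $D^*=D$ and all holes of $G[D]$ are faces.

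\begin{lem}\label{basic}
\begin{enumerate}[(a)]
\item If a region $Y$ of a connected subgraph is a small disk and not a face, then $\sigma(Y)>0$.
\item Every connected local set has a smallest filled superset. Every filled set induces a weighted disk.
\item $m(X)>0$ for all nonempty $X$.
\item $4\pi\tau<4w(E)$, and the set $V_0$ of cone vertices satisfies the hypotheses of Lemma \ref{flood}.
\end{enumerate}
\end{lem}
\begin{proof}
(a) This is clear if $Y$ contains no vertex. Otherwise let $H$ be the connected subgraph obtained by deleting from $G$ everything in $Y$, and let $X\ne V$ be its vertex set. All regions of $H$ are small disks, so $X$ is not local. By \eqref{local},
\[
m(V)<m(X)\le\alpha(X)-2\Theta(\text{edges of }H)=m(V)+\sigma(Y).
\]

(b) Given $X$, add to $X^*$ all vertices in the holes of $G[X^*]$. The graph induced on the new set lies in the same small disk. If a cone vertex lies in a hole, so do all its faces. So the new set is filled, and it is contained in every filled superset of $X$. If a filled set $D$ contains a cone vertex, the faces at this vertex are regions of $G[D]$. They are small disks, so they are holes, and the vertex is interior. With (a), this shows that $G[D]$ is a weighted disk.

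(c) For connected $X$ this follows from \eqref{local}, (b) and Lemma \ref{lower}. In general, sum over the components.

(d) A cone vertex $p$ is local, and its faces are holes of $G[\{p\}^*]$. So their closures contain no other cone point. Hence cone vertices are pairwise non-adjacent, and any path can be rerouted around them. Applying (a) to the open star of $p$ gives $\alpha_p<2\pi\deg p$, which is the sum of the angles of the faces at $p$. Thus $\sum_p\vartheta_p$ is at most the sum of all face angles, which is $2w(E)$. Therefore $4\pi\tau=2\pi(\chi(\Sigma)-n)+\sum_p\vartheta_p<2w(E)$.
\end{proof}

\begin{prop}\label{stable}
The weighted graph $G$ is stable.
\end{prop}
\begin{proof}
Consider a degenerate limit, and suppose first that $B=\emptyset$. Then $A\neq\emptyset$. Every vertex has degree at least two. So by Lemma \ref{limit}(b), a vertex of angle $2\pi$ adjacent to $A$ lies in $A$. Take a face containing a vertex of $A$. It has at most one cone vertex, so all its other vertices lie in $A$. By Lemma \ref{limit}(d), it has a cone vertex and its weight is at most $\pi$. But a face at a cone vertex has weight $2\pi$, a contradiction.

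So $B\ne\emptyset$. Each component $C$ of $A\cup Z$ has $m(C)=\mu_a(C)\le4\pi\tau$, and is local by \eqref{local}. By Corollary \ref{quant} and Lemma \ref{basic}(a), its area is $4\pi$ or $2\vartheta_p$. Here $p$ is a vertex of $C$, or lies in a face whose vertices are in $C$. Different components give different points $p$. Adding the areas contradicts \eqref{standing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Compactness follows from Proposition \ref{stable}. By Proposition \ref{degree}, Lemma \ref{flood} and \eqref{nerve},
\[
\mathfrak d=1-\chi(W^0)=d_V(4\pi\tau).
\]
So it suffices to prove
\begin{equation}\label{congr}
g_V(x)\equiv P(x)\quad\text{modulo }x^\tau .
\end{equation}

For $U\subseteq V$, consider the vertices, edges and faces of $G$ all of whose vertices lie in $U$. Let $\chi(U)$ be their alternating count, and let $J(U)\subseteq\{1,\dots,n\}$ index the cone points among them. Put
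\[
\lambda(U)=\big(\chi(U)-|J(U)|\big)\log(1-x)+\sum_{j\in J(U)}\log(1-x^{\theta_j}).
\]
Then $\lambda(U)=\sum_{X\subseteq U}\psi'(X)$, where $\psi'$ is supported on vertex sets of cells. These sets are connected and local. By Lemma \ref{cluster} and \eqref{local}, so are all sets $X$ with $\psi(X)\not\equiv0$ modulo $x^\tau$. By Lemma \ref{basic}(b), each of these sets has a smallest filled superset.

If $D$ is filled, the faces counted by $\chi(D)$ are exactly the holes of $G[D]$. So $\chi(D)=1$, and $\lambda(D)=\log g_D$ by Theorem \ref{disk}. Lemma \ref{invert} gives $\log g_V\equiv\lambda(V)=\log P$, which is \eqref{congr}. The last statement of the theorem follows from Sard's theorem, since $\mathfrak d$ is locally constant in $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
By Propositions \ref{degree} and \ref{stable}, it suffices to show that $W^0$ is not acyclic. Let $k=\lfloor\tau\rfloor<\tau$. We write $\delta_a$ for $\delta_{(a,0)}$.

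For $a\in W^0$, let $X_a\neq\emptyset$ be the largest set maximizing $\delta_a$. It exists by supermodularity. If $a\le a'$ in every coordinate, then $X_a\subseteq X_{a'}$, because
\[
\delta_{a'}(X_a\cup X_{a'})-\delta_{a'}(X_{a'})\ge\delta_a(X_a)-\delta_a(X_a\cap X_{a'})\ge0 .
\]
Each component $X$ of $X_a$ has $\delta_a(X)\ge0$. So it is local by \eqref{local}, and $a(E(X))\ge4\pi$ by Lemma \ref{lower}. Hence $X_a$ has at most $k$ components. If $k=0$, this shows that $W^0=\emptyset$, and we are done. Assume $k\ge1$.

Let $R(a)\subset\Sigma$ be the union of $G[X_a]$, the holes of its components, and the closed half-edges of $\partial X_a$ adjacent to $X_a$. It increases with $a$, and it has at most $k$ components, all contractible. Let $\Bary_k(R)$ be the space of probability measures on $R$ supported on at most $k$ points. Then $\Bary_k(R(a))$ is homotopy equivalent to a simplex.

The homology of $W^0$ is computed by the singular simplices $s$ whose coordinatewise supremum $a_s$ lies in $W^0$. By the acyclic carrier theorem, there is an augmentation-preserving chain map $f$ from these chains to the chains of $\Bary_k(\Sigma)$, with $f(s)$ supported in $\Bary_k(R(a_s))$.

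Since $\chi(\Sigma)\le0$, there are a map $\xi:\Sigma\to S^1\subset\mathbb C$ and a cycle $\Lambda$ of $G$ on which $\xi$ has degree $\kappa\ne0$. Rerouting, we may assume that $\Lambda$ avoids the cone vertices. Its vertex set is not local, so $2w(\Lambda)\ge m(V(\Lambda))\ge4\pi\tau>4\pi$. View $\Lambda$ as a circle in which each edge has length $w_e$. Choose $\varepsilon>0$ with $4k(\pi+2\varepsilon)<4\pi\tau$ and $2\varepsilon<\pi$. Let $I(x)$ be the closed arc of length $\pi+\varepsilon$ centered at $x\in\Lambda$.

Suppose that $a_e$ is at least four times the length of $e\cap I(x)$, for every edge $e$ of $\Lambda$. The vertices in $I(x)$ form a path $C$ with full edges. If its weight is $\ell$, then
\begin{equation}\label{arc}
\delta_a(C)\ge4\ell+2(\pi+\varepsilon-\ell)-(2\pi+2\ell)=2\varepsilon>0 .
\end{equation}
If also $|a|<4\pi\tau$, then $a\in W^0$. The set $C$ meets $X_a$, since otherwise adding it would increase $\delta_a$. By \eqref{grow}, $C\subseteq X_a$. The vertex of $\Lambda$ nearest to $x$ lies in $C$, so $x\in R(a)$.

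Let $\mathcal J\cong S^{2k-1}$ be the join of $k$ copies of $\Lambda$, with points $(t_l,x_l)_{l=1}^k$. Define $\iota:\mathcal J\to\Bary_k(\Sigma)$ by placing mass $t_l$ at $x_l$. Define $\varsigma:\mathcal J\to Q$ by
\[
\varsigma_e=4\int_e\max_l\big(\min\{1,kt_l\}\,\mathbf 1_{I(x_l)}\big)
\]
on the edges of $\Lambda$, and $\varsigma_e=0$ elsewhere. Some $t_l$ is at least $1/k$, so $\varsigma$ maps into $W^0$ by \eqref{arc}.

Subdivide $\Lambda$ into intervals shorter than $\varepsilon$, and give $\mathcal J$ the join triangulation. For a simplex $\Delta$, take the union of all arcs $I(x_l)$ that occur on $\Delta$ with $t_l>0$. Let $a_\Delta$ assign to each edge four times its length inside this union. Then $|a_\Delta|\le4k(\pi+2\varepsilon)$, so $a_\Delta\in W^0$. Also $\varsigma\le a_\Delta$ on $\Delta$. Both $f\circ\varsigma$ and $\iota$ are therefore carried by $\Delta\mapsto\Bary_k(R(a_\Delta))$. Hence $f_*\varsigma_*[\mathcal J]=\iota_*[\mathcal J]$.

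It remains to see that $\iota_*[\mathcal J]\ne0$. The moments $\big(\int\xi^j\,d\nu\big)_{j=1}^k$ define a map $\Bary_k(\Sigma)\to\mathbb C^k\setminus\{0\}$. Indeed, suppose $\xi_*\nu$ is supported at $\zeta_1,\dots,\zeta_k$. The trigonometric polynomial $\prod_l|\zeta-\zeta_l|^2$ has degree at most $k$ and positive mean, and its integral against $\xi_*\nu$ is zero. So the moments do not all vanish.

Deform $\xi|_\Lambda$ to $\zeta\mapsto\zeta^\kappa$. The composite $\mathcal J\to\mathbb C^k\setminus\{0\}$ becomes $S^1$-equivariant, for the free action on $\mathcal J$ and the action with weights $\kappa,2\kappa,\dots,k\kappa$ on $\mathbb C^k$. Since $\mathcal J/S^1$ has dimension $2k-2$, any two such maps are homotopic. So the degree is $\pm k!\,\kappa^k\ne0$. Thus $H_{2k-1}(W^0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flowthm}]
Along each line $u+t\mathbf 1$ the total area increases, with positive derivative, from $0$ to $4w(E)>4\pi\tau$. So the hypersurface of area $4\pi\tau$ is an analytic graph over $\R^V/\R\mathbf 1$. On it $\nabla\Phi\perp\mathbf 1$, and $\Phi$ equals the reduced potential $\tilde\Phi(u)=\max_t\Phi(u+t\mathbf 1)$ of \cite{Sp,BHS}. The flow \eqref{flow} reads $\dot u=-\nabla\Phi+c\mathbf 1$. It therefore projects to the negative gradient flow of $\tilde\Phi$. The gradient is bounded, so the flow exists for all time.

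If $\tilde\Phi$ is bounded below, then along any trajectory the gradient tends to zero at a sequence of times. By Proposition \ref{stable}, the trajectory accumulates at a critical point. By the theorem of \L ojasiewicz on analytic gradient flows \cite{Lo}, it converges. If $\tilde\Phi$ is unbounded below, then a trajectory starting below all critical values does not converge. Such a trajectory exists because the critical set is compact. So statement i holds if and only if $\tilde\Phi$ is bounded below.

By \eqref{phiinf} and linear programming duality, $\tilde\Phi$ differs by a bounded function from the homogeneous function
\[
\hat m(u)-\max\{\langle a,u\rangle:a\in Q,\ |a|=4\pi\tau\}.
\]
By \eqref{lovasz}, this function is nonnegative if and only if $W^0=\emptyset$.

If ii holds, then $W^0=\emptyset$. Indeed, an overloaded connected set is local, and by Lemma \ref{lower} it needs mass at least $4\pi\min\{1,\theta_1,\dots,\theta_n\}$. If ii fails, then $\tau>\min\{1,\theta_1,\dots,\theta_n\}$ by \eqref{standing}. The coefficient of $P$ at this minimum is nonzero: it is negative if the minimum is less than $1$, and equals $n-\chi(\Sigma)$ otherwise. By \eqref{congr}, $W_{4\pi\tau}\ne\emptyset$. By Lemma \ref{flood}, $W^0\neq\emptyset$.
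\end{proof}

We end with a family of examples.

\begin{ex}
Take any simplicial triangulation of $\Sigma$, and angles satisfying \eqref{standing} with $\alpha_p<\pi\deg p$ at each cone vertex $p$. Cut every triangle into $N^2$ triangles in the regular way, and give the new vertices angle $2\pi$. For large $N$, condition ii of Corollary \ref{packing} holds. So does condition i. A short cycle around $p$ lies in the equilateral flat cone at $p$, where each edge subtends at most $\pi/3$. It therefore has at least $\deg p$ edges.

For instance, let $\Sigma$ be orientable of genus $\mathsf g\ge1$, with one cone point of angle $2\pi\theta$. Suppose that $\tau=(\theta+1-2\mathsf g)/2$ is positive and not an integer. Then the signed number of spherical circle packing metrics is
\[
\binom{\lfloor\tau\rfloor+2\mathsf g-1}{\lfloor\tau\rfloor}.
\]
On the torus it equals $k$ for $2k-1<\theta<2k+1$.
\end{ex}

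\section{Appendix}
\begin{proof}[Proof of Lemma \ref{kite}]
Let $\eta_i,\eta_j$ be the angles at $i,j$ of the triangle with sides $r_i,r_j$ and included angle $w_e$. Napier's analogies give
\begin{align*}
\tan\frac{\eta_i-\eta_j}2&=\frac{\sin\frac{r_j-r_i}2}{\sin\frac{r_j+r_i}2}\cot\frac{w_e}2=\tanh\frac{u_j-u_i}2\,\tan\frac{\Theta_e}2,\\
\cot\frac{\eta_i+\eta_j}2&=\frac{\cos\frac{r_i+r_j}2}{\cos\frac{r_i-r_j}2}\tan\frac{w_e}2=-\tanh\frac{u_i+u_j}2\,\tan\frac{w_e}2 .
\end{align*}
Hence $\eta_i-\eta_j=2h_{\Theta_e}(u_j-u_i)$ and $\eta_i+\eta_j=\pi+2h_{w_e}(u_i+u_j)$. The kite has angle $2\eta_i$ at $i$ and area $2(\eta_i+\eta_j-\Theta_e)$.
\end{proof}

In the following criterion, condition (i) is the local condition of Rivin \cite{Ri}, in the form used for general surfaces in \cite{Sp}, with one cone point allowed. Balls refer to the path metric defined by the weights.

\begin{prop}\label{fine}
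Put $L=2\pi\big(1+\sum_j\max\{\theta_j-1,0\}\big)$. The data are admissible if
\begin{enumerate}[(i)]
\item $\sigma(Y)>0$ for every region of a connected subgraph that is a small disk and not a face;
\item every ball of radius $L/2$ in $V$ is local.
\end{enumerate}
\end{prop}
\begin{proof}
Every face has weight at most $L$, so its vertex set is local. Let $X\ne V$ be connected with $m(X)\le m(V)$. By \eqref{msigma}, some region $Y$ of $G[X]$ that is not a face has $\sigma(Y)\le0$. It is not a small disk, by (i), and $\ell(Y)\le L$ by \eqref{sigma}.

A boundary walk of $Y$ lies in a ball $U$ of radius $L/2$, and $G[U^*]$ lies in a small disk $\Delta$. A simple closed curve in $Y$ running close to this walk bounds a disk $\Delta_0\subset\Delta$. If $\Delta_0$ missed $G[X]$, then $Y$ would be a small disk. So $\Delta_0$ contains the connected set $\Sigma\setminus Y$, and $Y$ has no other boundary walk. A vertex of $X^*$ in $Y$ belongs to a face at a cone vertex on the walk, so it lies in $U^*$. Hence every vertex and edge of $G[X^*]$ lies in $\Sigma\setminus Y$ or in $G[U^*]$. Thus $G[X^*]\subset\Delta$, and $X$ is local.
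\end{proof}

\begin{proof}[Proof of Corollary \ref{packing}]
We verify the conditions of Proposition \ref{fine} for the incidence graph $G$. Its weights are all $\pi/2$, and its faces are the quadrilaterals around the edges of $\mathcal T$. Let $U$ be a ball of radius $L/2$. Then $G[U^*]$ lies in the subcomplex spanned by a combinatorial ball of radius $L/2\pi+2=R$. This gives (ii).

For (i), let the region $Y$ be a small disk with $\sigma(Y)\le0$. Then $\ell(Y)\le L$. So $\partial Y$ lies in such a subcomplex, hence in a small disk $\Delta$. Since two small disks do not cover $\Sigma$, the region $Y$ is a hole of $\partial Y$. Thus $\partial Y$ contains a cycle $i_1f_1\cdots i_kf_k$ of $G$ enclosing $Y$ in $\Delta$, with $k\pi\le\ell(Y)$.

If $k=2$, this cycle bounds a face, because $\mathcal T$ is simplicial, and $Y$ is that face. If $k\ge3$, then $\ell(Y)>2\pi$. So $Y$ contains a cone point $p$, and $k\pi\le\alpha_p$. Replace each path $i_lf_li_{l+1}$ by the side $i_li_{l+1}$ of the triangle $f_l$. This homotopy does not cross $p$. It gives a cycle of $\mathcal T$ with $k\le\alpha_p/\pi$ edges enclosing $p$ in $\Delta$, contrary to condition i of the corollary.
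\end{proof}

\end{document}
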